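\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\Gr{{\rm Gr}}
\def\CT{{\rm CT}}
\def\Ann{{\rm Ann}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On the mirror of the Borisov--Nuer threefold]{On the mirror of the Borisov--Nuer Calabi--Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic $(2,4)$ complete intersection in $\PP^5$ through a Reye Enriques surface has Calabi--Yau small resolutions with Hodge numbers $(h^{11},h^{12})=(2,32)$. We construct their mirror, which solves a problem left open by Borisov and Nuer. It is a smooth projective Calabi--Yau threefold with Hodge numbers $(32,2)$, obtained by resolving an explicit double cover of $(\PP^1)^3$. We prove that its periods compute all genus zero Gromov--Witten invariants of the original threefold.
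\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By a Calabi--Yau threefold we mean a smooth complex projective threefold with trivial canonical bundle and $h^1(\mathcal O)=h^2(\mathcal O)=0$. Mirror symmetry predicts that such threefolds tend to come in pairs. The two members of a pair should have their Hodge numbers $h^{11}$ and $h^{12}$ interchanged, and the periods of one should count the rational curves on the other.

For complete intersections in toric varieties, mirrors are provided by the constructions of Batyrev and Borisov \cite{Bat,BB}. Elsewhere they have mostly been found one case at a time, as for complete intersections in Grassmannians \cite{BCKS}, the Pfaffian threefold \cite{Rod} and the Reye congruence threefold \cite{HT}. In this paper we treat the non-toric threefolds of Borisov and Nuer \cite{BN}. These are the small resolutions $X^0$ and $X^1$ of a $(2,4)$ complete intersection in $\PP^5$ which contains an Enriques surface and has $58$ nodes. Borisov and Nuer determined their Hodge numbers, which are $(2,32)$, and all of their minimal models. They also looked for a mirror. Their search led to threefolds with Hodge numbers $(23,5)$ and $(31,1)$, and the problem remained open \cite[Section 6.3]{BN}.

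The mirror can be described as follows. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $s_1,s_2,s_3$, and let $x,y$ be parameters. Put
\begin{equation}\label{Delta}
h=\sigma_1-1+\frac yx\,\sigma_3,\qquad
\Delta=(1-yh)^2+4(x-y)-\frac{4x(\sigma_2+xh^2)}{\sigma_3}.
\end{equation}
Consider the double cover of $(\CC^*)^3$ and the three-form on it given by
$$
\eta^2=\Delta,\qquad \Omega=\frac1\eta\,\frac{ds_1\wedge ds_2\wedge ds_3}{s_1s_2s_3}.
$$
For general $(x,y)$ this cover is birational to a Calabi--Yau threefold $Z=Z_{x,y}$ with Hodge numbers $(32,2)$. The family is locally complete and has maximally unipotent monodromy at $x=y=0$. Its Yukawa couplings there are the third derivatives of the genus zero Gromov--Witten potential of $X^1$. These statements, Theorems \ref{construction} and \ref{mirror}, are the main result of the paper. Their proofs use no computer calculations.

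Section \ref{background} recalls the threefold $X^1$ and the formula for its Gromov--Witten invariants. In Section \ref{cover} we resolve the double cover, find the Euler characteristic of $Z$ and bound its number of moduli. The mirror theorem is proved in Section \ref{periods}. In Section \ref{comments} we explain where \eqref{Delta} comes from and list what is left open. Two combinatorial identities are postponed to the appendices.

\section{Background: the threefold $X^1$}\label{background}

\subsection{A Fano fourfold}
Let $V=\CC^4$, and let $Q$ be the dual of the tautological subbundle on $\Gr(2,V)$. Denote by $\lambda_1,\lambda_2$ the Chern roots of $Q$, by $H=\lambda_1+\lambda_2$ the Pl\"ucker class, and by $L$ the hyperplane class of $\PP^3$. By \cite[Section 4]{BN}, the threefold $X^1$ is the zero locus in $\Gr(2,V)\times\PP^3$ of a general section of
$$
Q\otimes Q\otimes\mathcal O(L)=\big({\rm Sym}^2Q\otimes\mathcal O(L)\big)\oplus\mathcal O(H+L).
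$$
The zero locus $Y$ of the first summand is the blowup of $\Gr(2,V)$ along a Reye Enriques surface. It is a Fano fourfold with anticanonical class $\kappa=H+L$, and $X^1\in|\kappa|$.

The classes $H$ and $L$ form a basis of $H^2(X^1,\CC)$. By the hard Lefschetz theorem they generate the six-dimensional ring $H^{ev}(X^1,\CC)$. Thus restriction from $Y$ to $X^1$ is surjective on even cohomology, and pushforward from $X^1$ to $Y$ is injective on it.

\subsection{Gromov--Witten invariants}
We write $(u)_k=u(u+1)\cdots(u+k-1)$. For $m,e\geq0$ we always put $n=m+e$. Define
\begin{multline*}
I_{m,e}=(-1)^m\frac{(1+\kappa)_n^2}{(1+L)_e^4}
\sum_{i+j=m}\frac{\lambda_1-\lambda_2+i-j}{\lambda_1-\lambda_2}\\
\times\frac{(1+2\lambda_1+L)_{2i+e}\,(1+2\lambda_2+L)_{2j+e}}{(1+\lambda_1)_i^4\,(1+\lambda_2)_j^4}
\end{multline*}
and $I=\sum I_{m,e}\,x^{m+H}y^{e+L}$. Unless stated otherwise we restrict the coefficients to $X^1$, and we write
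$$
I=I_0+I_1H+I_2L\pmod{H^4\oplus H^6}.
$$

We use two known theorems. The first is the abelian/non-abelian correspondence \cite{CKS,Kal}. For $Y$ it says that Givental's small $J$-function, evaluated at $z=1$, is
\begin{equation}\label{JY}
J_Y=\exp(2x-y)\sum_{m,e}\frac{I_{m,e}}{(1+\kappa)_n}\,x^{m+H}y^{e+L}.
\end{equation}
The second is the quantum Lefschetz theorem \cite{CG}, which then gives
\begin{equation}\label{JX}
J_{X^1}(t_1H+t_2L)=I/I_0,\qquad t_a=I_a/I_0 .
\end{equation}
The exponential in \eqref{JY} does not appear here. Its only effect is to divide $x$, $y$ and $I$ by $1-2x+y$.

Let $\mathcal F(t_1,t_2)$ be the genus zero Gromov--Witten potential of $X^1$, including its classical cubic term. Let $u\mapsto u^\vee$ act on $H^{2p}$ by $(-1)^p$. The potential is recovered from $J=J_{X^1}$ by the standard formula
\begin{equation}\label{yuk}
\partial_a\partial_b\partial_c\mathcal F=\int_{X^1}J^\vee\,\partial_a\partial_b\partial_cJ,\qquad \partial_a=\partial/\partial t_a.
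\end{equation}

\subsection{Differential equations of $I$}
Let $\mathcal D$ be the ring of differential operators in $x,y$ with coefficients in $\CC(x,y)$, and put $\theta_x=x\partial_x$, $\theta_y=y\partial_y$. It matters in the next statement that the coefficients are rational functions. The proof is a version of the second structure connection argument of Iritani, Mann and Mignon \cite{IMM}.

\begin{proposition}\label{rank}
The series $I$ converges near the origin. The module $\mathcal D/\Ann(I)$ has rank six over $\CC(x,y)$, and its solutions are the linear combinations of the components of $I$.
\end{proposition}

\begin{proof}
We work in $H^{ev}(Y,\CC)$. For a class $\phi$, apply to $\phi$ the inverse fundamental solution of the small quantum connection of $Y$ at $z=1$, and multiply by $\exp(y-2x)$. This gives a series $J^\phi=\sum J^\phi_{m,e}x^{m+H}y^{e+L}$ with $J^\phi_{0,0}=\phi$ and
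$$
\theta_xJ^\phi=J^{A_x\phi},\quad \theta_yJ^\phi=J^{A_y\phi},\qquad A_x=(H\star)-2x,\quad A_y=(L\star)+y.
$$
Here and below the notation is extended $\CC(x,y)$-linearly in $\phi$. Give $H^{2p}$ degree $p$, and give $x$ and $y$ degree one. Then $A_x$ and $A_y$ are polynomial matrices which raise degree by one.

For $\phi$ of degree $p$ and $k=0,1$ put
$$
K_k^\phi=\sum_{m,e}\frac{\Gamma(\kappa+n+k-p)}{\Gamma(\kappa)}\,J^\phi_{m,e}\,x^{m+H}y^{e+L}.
$$
The quotient of gamma functions is a rational function of $\kappa$, regular at $\kappa=0$. Homogeneity gives $\theta_xK_0^\phi=K_1^{A_x\phi}$ and $\theta_yK_0^\phi=K_1^{A_y\phi}$. We also have $(\theta_x+\theta_y-p)K_0^\phi=K_1^\phi$, and therefore
$$
K_1^{(1-A_x-A_y)\phi}=-pK_0^\phi.
$$
The matrix $1-A_x-A_y$ is invertible at the origin. So the $\CC(x,y)$-span of the $K_0^\phi$ contains every $K_1^\phi$ and is closed under $\theta_x$ and $\theta_y$. The matrices of $\theta_x$ and $\theta_y$ are regular at the origin, which implies that all these series converge.

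The leading coefficient of $K_0^\phi$ is $\phi/((\kappa-1)\cdots(\kappa-p))$. Hence, as $\phi$ runs over a basis, the $K_0^\phi$ are independent over the field of meromorphic functions. Now $K_1^1=\kappa I$ is the pushforward of $I|_{X^1}$ to $Y$. It follows that the derivatives of $I|_{X^1}$ have the same rank over $\CC(x,y)$ as over the meromorphic functions. By the Wronskian criterion this rank is the number of $\CC$-linearly independent components of $I|_{X^1}$. That number is six, because the leading term is $x^Hy^L$ and $H,L$ generate $H^{ev}(X^1,\CC)$.
\end{proof}

\section{A double cover of $(\PP^1)^3$ and its crepant resolution}\label{cover}
Put $\rho=x/y$. Throughout this section $(x,y)$ is general. In particular $\rho\neq-1$ and $1+4x\neq0$. The letters $i,j,k$ denote a permutation of $1,2,3$.

\subsection{Singularities in the torus}
Define
$$
W=h+2-2\rho+\frac{2\rho\sigma_2}{\sigma_3},\qquad \Phi_k=\rho(s_k+s_is_j)+\sigma_3.
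$$
The coefficients of $h$, $W$ and $\Phi_k$ depend only on $\rho$. We have
\begin{equation}\label{factor}
\Delta=1-2yW+y^2\Big(1-\frac{4\rho^2}{\sigma_3}\Big)h^2=(1-yW)^2-\frac{4y^2\,\Phi_1\Phi_2\Phi_3}{\rho\sigma_3^2}.
\end{equation}
The first equality is immediate, and the second is verified at the start of Appendix 1.

\begin{lemma}\label{nine}
The singular locus of $\{\Delta=0\}\subset(\CC^*)^3$ consists of nine nodes. They are the permutations of three points $(s,s,s')$ with $s'\neq s$. At these three points $h$ takes distinct values, and
\begin{equation}\label{conic}
h\cdot(s+\rho)=(s-1)(s+2\rho).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\rho$ and consider the fourfold
$$
T=\{ww'=\Phi_1\Phi_2\Phi_3/(\rho\sigma_3^2)\}\subset\CC^2\times(\CC^*)^3.
$$
By \eqref{factor}, the cover $\eta^2=\Delta$ is the fiber over $1/y$ of the function $w+w'+W$ on $T$. By generic smoothness it is singular only where $T$ is. The surfaces $\Phi_k=0$ are smooth in the torus, so $T$ is singular exactly where $w=w'=0$ and two of the $\Phi_k$ vanish.

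Since $\Phi_1-\Phi_2=\rho(s_1-s_2)(1-s_3)$, the curve $\Phi_1=\Phi_2=0$ has two components. On the one with $s_3=1$ we find $h=W=0$, so our fiber misses it. The other consists of the points $(s,s,-\rho/(\rho+s))$. On it \eqref{conic} holds, and
$$
W=-\frac{(s-1)(s+2\rho)^2}{s(s+\rho)}.
$$
At a general point of this curve $\Phi_3\neq0$ and $d\Phi_1\wedge d\Phi_2\neq0$. The curve meets our fiber transversally in three points, and near each of them the fiber is $ww'={\rm unit}\cdot\Phi_1\Phi_2$, which is a node.

Finally, $h$ and $W$ have the coprime degrees $2$ and $3$ as functions of $s$. So $s\mapsto(h,W)$ is birational onto its image, and $h$ separates the points of a general fiber of $W$.
\end{proof}

\subsection{The resolution}
Let $P=(\PP^1)^3$, with homogeneous coordinates $(s_k:u_k)$. We regard $\sigma_1,\sigma_2,\sigma_3,h$ as forms of tridegree $(1,1,1)$, and put $\tau=u_1u_2u_3$. The homogenization of $\sigma_3\Delta$ is
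$$
F=\sigma_3G^2-4x\tau M,
$$
where
$$
G=\tau-yh,\qquad M=xh^2+\tau\big(\sigma_2+(\rho^{-1}-1)\sigma_3\big).
$$
Let $S_k=\{s_k=0\}$. Our threefold compactifies to the double cover of $P$ branched along
$$
B=S_1+S_2+S_3+F\in|-2K_P|,
$$
and $\Omega$ generates the dualizing sheaf of this cover. We will need the following points and curves:
\begin{itemize}
\item the three points $p_k=\{s_k=u_i=u_j=0\}$;
\item the three \emph{axes} $S_i\cap S_j$;
\item the six \emph{lines} $\{s_k=u_i=0\}$, whose union is $\{\tau=\sigma_3=0\}$;
\item the three curves $C_k=\{s_k=M=0\}$, of bidegree $(2,2)$ on $S_k$;
\item the three curves $\Gamma_k=\{u_k=0,\ \rho u_iu_j+s_is_j=0\}$, whose union is $\{\tau=h=0\}$.
\end{itemize}
The affine part of $C_k$ is the smooth conic $s_is_j+x(s_i+s_j-1)^2=0$. Its only point at infinity is $p_k$, where it has a node. The curve $\Gamma_k$ passes through $p_i$ and $p_j$.

We modify $P$ in three stages, keeping the same names for strict transforms.
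\begin{itemize}
\item[(i)] Blow up the points $p_k$. Call the exceptional planes $E_k$.
\item[(ii)] Blow up the three axes, one after another, and the three curves $\Lambda_k=E_k\cap S_k$.
\item[(iii)] Blow up the six lines, the curves $C_k$ and the curves $\Gamma_k$.
\end{itemize}
Let $R$ be the resulting threefold and let $B_R$ be the strict transform of $B$.

\begin{theorem}\label{construction}
For general $(x,y)$ the following hold.

(1) The threefold $R$ is smooth, $B_R\in|-2K_R|$, and the singular locus of $B_R$ consists of twelve nodes.

(2) The double cover $\overline Z\to R$ branched along $B_R$ has a projective small resolution $Z$, which is a Calabi--Yau threefold.

(3) The topological Euler characteristic of $Z$ is $60$.
\end{theorem}

\begin{proof}
(1) In the torus we have the nine nodes of Lemma \ref{nine}. We examine the rest of $P$ in three steps.

\emph{Points with $\tau\neq0$ and $\sigma_3=0$.} Here $F$ cuts out the smooth curve $C_k$ on $S_k$. Its restriction to the axis $s_1=s_2=0$ is $-4x^2(s_3-1)^2$. So $B$ has simple normal crossings, except at $(0,0,1)$ and its permutations. Stages (ii) and (iii) separate the branches at the normal crossing points.

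Near $(0,0,1)$ the functions $s_1,s_2,h$ are coordinates, and
$$
-F/4x=(s_1+s_2)s_3+xh^2+s_1s_2g
$$
with $g$ holomorphic. Blow up the axis. In the chart $s_2=cs_1$ the branch divisor becomes
$$
c\,\big(s_1((1+c)s_3+cs_1g)+xh^2\big)=0,
$$
and the other chart is symmetric. The second factor has a node at $s_1=h=0$, $c=-1$. It is smooth elsewhere and transversal to $c=0$. After stage (iii) only the node remains. We obtain three nodes in this way.

\emph{Points with $\tau=0$, other than the $p_k$.} On $u_3=0$ we have $F=y^2s_1s_2h^2$. Along the line $s_1=u_3=0$ we have $h\neq0$, so $F|_{S_1}=-4x\tau M$ vanishes there to first order. The same holds for $s_2$. Thus $B$ has simple normal crossings away from $\Gamma_3$.

Along $\Gamma_3$ the functions $\tau$ and $G$ are transversal coordinates. In the chart $u_1=u_2=s_3=1$ the quadratic part of $F$ in these coordinates is
$$
-\rho\, G^2+4x(1-s_1)(1-s_2)\,\tau^2 .
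$$
Since $s_1s_2=-\rho\neq1$ on $\Gamma_3$, its discriminant has only simple zeros. So $\Gamma_3$ is an ordinary double curve with pinch points, and blowing it up makes $F$ smooth.

\emph{The point $p_3$.} Use the coordinates $a=u_1$, $b=u_2$, $s=s_3$. Then $\tau=ab$ and $\sigma_3=s$. The initial forms of $G$ and $M$ are
$$
-y(a+b+s/\rho)\qquad\text{and}\qquad x(a+b+s/\rho)^2+ab.
$$
Hence $B$ has multiplicity four. After stage (i), let $\epsilon$ be a local equation of $E_3$, and let $a,b,s,G,M$ stand for local equations of the strict transforms. The branch divisor is
$$
s\,(sG^2-4x\,\epsilon\,abM)=0.
$$
It meets $E_3$ along $sG=0$, and there are three cases.

If $G=0$ and $ab\neq0$, then $M\neq0$, and we have simple normal crossings.

If $G=a=0$, then $sb\neq0$, and we are on $\Gamma_1=\{G=a=0\}$. The quadratic part in $(G,a)$ is $sG^2-{\rm unit}\cdot\epsilon a^2$, so this is one more pinch point. The case $G=b=0$ is symmetric.

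If $s=0$ and $G\neq0$, the equation can be written as $s(s-\epsilon f)=0$, where $f$ is a unit times $abM|_{s=0}$. On $\Lambda_3$ the form $ab\,(x(a+b)^2+ab)$ has simple zeros. So either $f$ is a unit, or $(s,\epsilon,f)$ are coordinates. Blowing up $\Lambda_3$ turns the equation into $s'(s'-f)=0$, with $s=\epsilon s'$. The curve $s'=f=0$ is one of the lines or a branch of $C_3$, and stage (iii) separates the two components.

This analysis also shows that the centers in stage (iii) are twelve disjoint smooth rational curves. The branch divisor has multiplicity four at each point we blow up and multiplicity two along each curve. Hence $B_R\in|-2K_R|$.

(2) The threefold $\overline Z$ has twelve nodes and trivial dualizing sheaf. For $q=1,2$ we have $h^q(\mathcal O_{\overline Z})=h^q(\mathcal O_R)+h^q(K_R)=0$. It remains to find a projective small resolution.

Let $\Sigma_k\subset R$ be the closure of the surface $\Phi_k=0$ in the torus. By \eqref{factor}, $\Delta$ restricts to a nonzero square on $\Sigma_k$. So the preimage of $\Sigma_k$ has two components, and each maps isomorphically over the smooth locus of $\Sigma_k$. Choose one of them and call it $\Sigma'_k$.

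Every node of $B_R$ is a smooth point of some $\Sigma_k$. For the nodes in the torus this was seen in Lemma \ref{nine}. In the chart used above near $(0,0,1)$, the surface $\Sigma_1$ is $\rho(1+cs_3)+cs_1s_3=0$, which contains the node and is smooth there. A smooth surface through a singular point of a threefold is not Cartier at that point. The blowup of a Weil divisor which is not Cartier at a node is locally one of the two small resolutions. So blowing up $\Sigma_1',\Sigma'_2,\Sigma'_3$ in turn produces the required $Z$.

(3) We blew up three points and eighteen smooth rational curves, so $\chi(R)=8+2\cdot21=50$. We have $(-K_P)^3=48$. Blowing up a point lowers $(-K)^3$ by $8$, and blowing up a smooth rational curve $C$ lowers it by $2(-K\cdot C)+2$. At the moment when each curve is blown up, its degree is as follows.
$$
\begin{array}{l|c|c|c}
\text{curves}&\text{number}&-K\cdot C&\text{total decrease}\\ \hline
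\text{axes}&3&2,\ 1,\ 1&14\\
\Lambda_k&3&2&18\\
\text{lines}&6&2-2-1-1=-2&-12\\
C_k&3&8-4-4-2=-2&-6\\
\Gamma_k&3&4-4=0&6
\end{array}
$$
In the last three rows we start from the degree on $P$ and subtract, in order, the contributions of the points $p_k$, the axes and the $\Lambda_k$. Therefore $(-K_R)^3=48-24-20=4$.

By adjunction a smooth member of $|-2K_R|$ would have Euler characteristic $2c_1c_2+4c_1^3=48+16=64$. Each node lowers this number by one, so $\chi(B_R)=52$. Thus $\chi(\overline Z)=100-52=48$, and $\chi(Z)=48+12=60$.
\end{proof}

All the centers and the divisors $\Sigma'_k$ are defined over $\CC(x,y)$. So the threefolds $Z_{x,y}$ form a smooth projective family over a dense Zariski open set $U\subset(\CC^*)^2$.

\subsection{Deformations}
As in the work of Cynk and van Straten \cite{CvS}, we compare deformations of $Z$ with equisingular deformations of the branch divisor.

\begin{proposition}\label{moduli}
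We have $h^{12}(Z)\leq2$.
\end{proposition}

\begin{proof}
The Kuranishi family $Z_t$ of $Z$ has a smooth base of dimension $h^{12}(Z)$. The twelve exceptional $(-1,-1)$-curves persist in it. Contracting them gives the universal locally trivial deformation $\overline Z_t$ of $\overline Z$, whose tangent space is $H^1(\overline Z,\mathcal T_{\overline Z})$; compare \cite[Appendix 1]{BN}.

Under the covering involution, the anti-invariant part of the direct image of $\mathcal T_{\overline Z}$ is $\mathcal T_R\otimes K_R=\Omega^2_R$. We have $H^1(R,\Omega^2_R)=0$, because all the curves we blew up are rational. So the involution acts trivially on the base and extends to each $\overline Z_t$. Thus $\overline Z_t$ is a double cover of a deformation $R_t$ of $R$, branched along a deformation of $B_R$ with twelve nodes. The divisors $S_1,S_2,S_3,F$ are disjoint on $R$, so they deform separately.

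A small deformation of a blowup along a submanifold is again such a blowup \cite{FN}, and $P$ is rigid. So $R_t$ is obtained from $P$ by stages (i)--(iii) with deformed centers. Cohomology classes do not change in the family. Hence neither do the multidegrees of the centers, their intersection numbers with earlier exceptional divisors, or the multiplicities of the four deformed divisors along them. We use this to put the deformed form $F_t$ into a normal form.

The deformed $S_k$ is a fiber of the $k$-th projection, and the deformed $\Gamma_k$ lies in another fiber. Choose coordinates in which these fibers are $s_k=0$ and $u_k=0$. The deformed $p_k$ lies on $S_k$, $\Gamma_i$ and $\Gamma_j$, so it is $p_k$. Then the axes, the lines and the $\Lambda_k$ do not move either. The deformed $\Gamma_k$ is a $(1,1)$ curve through $p_i$ and $p_j$, so its equation is $\rho_ku_iu_j+s_is_j=0$. After rescaling the $s_k$ we may assume that all $\rho_k=\rho$. Now none of the centers moves.

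The form $F_t$ is singular along the reduced complete intersection $\tau=h=0$, so it is a section of the square of the ideal sheaf $(\tau,h)$. The standard resolution of this sheaf and the vanishing of $H^1(\mathcal O_P)$ give
$$
F_t=\ell_1h^2+\ell_2\tau h+\ell_3\tau^2
$$
with forms $\ell_a$ of tridegree $(1,1,1)$. Since $F_t$ vanishes on the six lines, $\ell_1$ is a combination of $\sigma_3$ and $\tau$, and we may take it to be a multiple of $\sigma_3$. The tangent cone of $F_t$ at $p_k$ contains $\Lambda_k$, which forces $\ell_2(p_k)=0$. Hence, in affine coordinates, $F_t$ lies in the $13$-dimensional space $N$ spanned by
$$
\sigma_3h^2,\quad\sigma_3h,\quad s_kh,\quad1,\quad s_k,\quad s_is_j,\quad\sigma_3.
$$

The twelve nodes persist. This says that $F_t$ is singular near each of the nine nodes in the torus. It also says that $F_t$ is tangent to the three axes: it is smooth near $(0,0,1)$, and its strict transform would be smooth if it were transversal to the axis there. Each of these twelve conditions is the vanishing of a critical value, either of $F_t$ or of its restriction to an axis. The differentials at $F$ of these critical values are the evaluations at the nine nodes and at the permutations of $(0,0,1)$.

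We claim that the evaluation map $N\to\CC^{12}$ has a three-dimensional kernel. It is equivariant for the symmetric group, and $N$ is the sum of seven trivial and three standard representations. On the invariant part the map has rank four. Indeed, $\sigma_3,\sigma_3h,\sigma_3h^2$ vanish at $(0,0,1)$ and are independent on the other three orbits by Lemma \ref{nine}, while $1$ does not vanish at $(0,0,1)$. If the kernel contained a standard representation, it would contain a nonzero element which is odd under $s_1\leftrightarrow s_3$. Such an element has the form
$$
(s_1-s_3)(\alpha_0+\alpha_1h+\alpha_2s_2).
$$
Evaluating it at the three nodes $(s,s,s')$, we would find three collinear points on the irreducible conic \eqref{conic} in the $(s,h)$-plane. This proves the claim.

So the points $[F_t]\in\PP N$ lie in a germ of dimension at most two. Threefolds $Z_t$ with the same $[F_t]$ are birational, and hence have isomorphic Hodge structures on $H^3$. By the local Torelli theorem the fibers of $t\mapsto[F_t]$ are discrete.
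\end{proof}

\section{Periods of $Z$}\label{periods}
We first compute one period.

\begin{proposition}\label{period}
Let $\rho$ lie in a compact subset of $\CC^*$ and let $y$ be small. Let $\gamma$ be the lift to $Z$ of the torus $|s_1|=|s_2|=|s_3|=1$ on which $\eta$ is close to $1$. Then
$$
\frac1{(2\pi i)^3}\int_\gamma\Omega=I_0=\sum_{m,e\geq0}\binom{m+e}{m}^2b(m,e)\,x^my^e,
$$
where
\begin{equation}\label{b}
b(m,e)=\sum_{j=0}^m(-1)^{m-j}\binom{2m-2j}{m-j}\binom{2j}{j}^2\binom{e+j}{2j}.
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is the constant term of $\Delta^{-1/2}$, which is computed in Lemma \ref{ct}. The series $I_0$ is computed in Lemma \ref{whipple}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{mirror}
The family $Z_{x,y}$ is mirror to $X^1$ in the following sense.

(1) We have $h^{11}(Z)=32$ and $h^{12}(Z)=2$. The Kodaira--Spencer map is an isomorphism at a general point of $U$.

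(2) Near $x=y=0$ there is a flat (multivalued) isomorphism
$$
H^3(Z_{x,y},\CC)\cong H^{ev}(X^1,\CC)
$$
which takes $\Omega$ to $I$. The monodromies around $x=0$ and $y=0$ act on the periods as multiplication by $\exp(2\pi iH)$ and $\exp(2\pi iL)$. In particular, the monodromy at the origin is maximally unipotent.

(3) There is a constant $C\neq0$ such that, in the canonical coordinates $t_a=I_a/I_0$,
$$
\int_Z\frac\Omega{I_0}\wedge\nabla_a\nabla_b\nabla_c\frac\Omega{I_0}=C\,\partial_a\partial_b\partial_c\mathcal F.
$$
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the smallest local subsystem of $H^3(Z_{x,y},\CC)$ over $U$ whose associated bundle contains $\Omega$. By Deligne's theorem \cite[Proposition 1.13]{Del}, $H^3$ is a direct sum of complex variations of Hodge structure whose underlying local systems are irreducible. Since $h^{3,0}=1$, one of the summands contains $\Omega$. So $\mathcal V$ is an irreducible local system and a subvariation.

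It follows that $\Ann(\Omega)$ is a maximal left ideal of $\mathcal D$. By Proposition \ref{period},
\begin{equation}\label{ann}
\Ann(\Omega)=\Ann(I_0)\supseteq\Ann(I).
\end{equation}
Let $r$ be the rank of $\mathcal V$. Proposition \ref{moduli} gives $r\leq b_3(Z)\leq6$. We claim that $r=6$.

By \eqref{b}, the coefficient of $x^my^e$ in $I_0$ is a polynomial in $e$ of degree $4m$, with leading coefficient $(2m)!/m!^6$. Therefore
$$
(1-y)\,I_0\big(z(1-y)^4,y\big)=\sum_mf_m(y)z^m,
$$
where the $f_m$ are polynomials and $f_m(1)=(4m)!\,(2m)!/m!^6$. Suppose that $r\leq3$. Then this series satisfies a linear differential equation in $z$ of order at most three, with coefficients in $\CC[z,y]$ that are not all divisible by $1-y$. Setting $y=1$, we get a nonzero equation of order at most three for ${}_4F_3(\frac14,\frac12,\frac12,\frac34;1,1,1;2^{10}z)$. This is impossible, since the hypergeometric equation of this series is irreducible \cite{BH}. So $r\geq4$.

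Consequently $\mathcal V$ meets its complex conjugate and therefore equals it. It is then a real polarized subvariation, so $r$ is $4$ or $6$. Suppose that $r=4$. Then $F^2\mathcal V$ has rank two, so $\Omega$ and its two first derivatives are linearly dependent. On the other hand, by \eqref{ann} and Proposition \ref{rank}, the periods of $\Omega$ span a four-dimensional space of linear combinations of components of $I$. This space is stable under monodromy around $x=0$ and $y=0$, so its annihilator is a two-dimensional ideal of $H^{ev}(X^1,\CC)$. By hard Lefschetz and Poincar\'e duality, an ideal that is not contained in $H^4\oplus H^6$ has dimension at least three. Hence $I_0,I_1,I_2$ are all periods. But $I_1/I_0=\log x+\cdots$ and $I_2/I_0=\log y+\cdots$ have independent differentials, a contradiction.

Thus $r=6$, and the inclusion in \eqref{ann} is an equality. This gives (2). It also gives $b_3(Z)=6$, so $h^{12}(Z)=2$, and then $h^{11}(Z)=32$ by Theorem \ref{construction}(3). The independence of $dt_1$ and $dt_2$ shows that the Kodaira--Spencer map has rank two. This proves (1).

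For (3), transport the cup product on $H^3$ to a skew form $\langle\ ,\ \rangle$ on $H^{ev}(X^1,\CC)$. By monodromy invariance, multiplication by $H$ and by $L$ is skew-adjoint. Hence $\langle u,v\rangle=\int_{X^1}C\,u^\vee v$ for some class $C$. Skew-symmetry gives $C=C^\vee$, so $C\in H^0\oplus H^4$. Griffiths transversality gives $\langle I,\theta_xI\rangle=\langle I,\theta_yI\rangle=0$, and the leading terms of these identities are $\int CH=\int CL=0$. So $C$ is a nonzero scalar. Now (3) follows from \eqref{JX} and \eqref{yuk}.
\end{proof}

\begin{remark}
By \cite[Section 5]{BN}, every minimal model of the nodal $(2,4)$ complete intersection is isomorphic to $X^1$ or to its flop $X^0$. In view of the flop formula \cite{LR}, the periods of $Z$ determine the genus zero invariants of all of them.
\end{remark}

\begin{remark}
As a check, the coefficient of $y$ in \eqref{JX} shows that the Gromov--Witten invariant of the curve class with $(H,L)=(0,1)$ is
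$$
\int_{X^1}L\,\big(4c_2(Q)+5H^2-4HL\big)=4\cdot9+5\cdot14-4\cdot12=58.
$$
These are the exceptional curves over the $58$ nodes.
\end{remark}

\section{Comments}\label{comments}

\subsection{Origin of the equation}
Formula \eqref{Delta} was found by the following heuristic, on which none of the proofs depends. Specialize the web of quadrics defining the Reye surface to the span of $v_1v_2$, $v_2v_3$, $v_1v_3$ and $v_4^2$. In Pl\"ucker coordinates the four cubics that cut out the surface become the monomials
$$
p_{12}p_{23}p_{13},\quad p_{23}p_{14}^2,\quad p_{13}p_{24}^2,\quad p_{12}p_{34}^2.
$$
One then expects $Y$ to degenerate to the strict transform of the Pl\"ucker quadric in a toric blowup of $\PP^5$. Givental's recipe \cite{Giv} for toric hypersurfaces produces a Laurent polynomial, in which we give the coefficient $2$ to the monomials that correspond to transversal $A_1$ singularities. Its level sets are birational to $\eta^2=\Delta$. The idea of finding mirrors by degeneration and specialization of coefficients is that of \cite{BCKS} and \cite{BK}.

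\subsection{Relation to other constructions}
Batyrev and Kreuzer \cite{BK} obtained threefolds with Hodge numbers $(2,32)$ by smoothing nodal toric hypersurfaces, and they proposed mirrors for such smoothings. Borisov and Nuer ask whether $X^1$ is one of these threefolds. We neither use nor settle this.

\subsection{Open questions}
We have treated the main family of \cite{BN}. We have not constructed a mirror for the $(3,3)$ complete intersections with Hodge numbers $(2,26)$ that are mentioned in Section 6.2 of that paper. Also, the isomorphism in Theorem \ref{mirror} has complex coefficients. We have not proved that it identifies $H^3(Z,\ZZ)$ with the lattice coming from the $K$-theory of $X^1$.

\section{Appendix 1: A constant term}\label{app1}
We write $\CT$ for the constant term and $[r^m]$ for the coefficient of $r^m$. The functions
$$
r_k=s_is_j/\rho,\qquad\beta=\rho^2/\sigma_3
$$
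identify $(\CC^*)^3$ with the subvariety $r_1r_2r_3\beta^2=\rho$ of $(\CC^*)^4$. The inverse is $s_k=\beta r_ir_j$. Define $\mu_1,\mu_2$ by $\mu_1+\mu_2=1$ and $\mu_1\mu_2=\beta$, and put
$$
w_1=\mu_2\prod_k(1+\mu_1r_k),\qquad w_2=\mu_1\prod_k(1+\mu_2r_k).
$$
The elementary symmetric functions of the $r_k$ are $\sigma_2/\rho$, $\sigma_1/\beta$ and $\rho/\beta^2$. Expanding, we find
$$
w_1+w_2=W,\qquad w_1-w_2=(\mu_1-\mu_2)h,
$$
$$
w_1w_2=\beta\prod_k(1+r_k+\beta r_k^2)=\frac{\Phi_1\Phi_2\Phi_3}{\rho\sigma_3^2}.
$$
Since $(\mu_1-\mu_2)^2=1-4\beta$, this proves \eqref{factor}.

\begin{lemma}\label{ct}
We have $\CT\,\Delta^{-1/2}=\sum_{m,e}\binom nm^2b(m,e)\,x^my^e$.
\end{lemma}

\begin{proof}
By \eqref{factor},
$$
\Delta^{-1/2}=\sum_ny^n\sum_{i+j=n}\binom ni^2w_1^iw_2^j.
$$
The monomials in $r_k,\beta$ that are constant on our torus are $(r_1r_2r_3\beta^2)^m=\rho^m$. So the coefficient of $x^my^e=\rho^my^n$ in the constant term is
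$$
[\beta^{2m}]\sum_{i+j=n}\binom ni^2\mu_2^i\mu_1^j\,a_i^3,\qquad a_i=[r^m](1+\mu_1r)^i(1+\mu_2r)^j.
$$
The sum is symmetric in $\mu_1,\mu_2$, and so it is a polynomial in $\beta$.

Put $c_i=[z^i](\mu_1z+\mu_2)^m(1+z)^e$. Computing the coefficient of $r^mz^i$ in $(1+z+r(\mu_1z+\mu_2))^n$ in two ways gives $\binom nia_i=\binom nmc_i$. So we must show that $b(m,e)=[\beta^{2m}]\,T_{m,e}$, where
$$
T_{m,e}=\sum_{i+j=n}\mu_2^i\mu_1^j\,a_ic_i^2.
$$

For any $A$ and $A'$ we have
$$
\sum_{i+j=n}c_i^2A^iA'^j=\CT_z\,(\mu_1Az+\mu_2A')^m(Az+A')^e\,(\mu_1/z+\mu_2)^m(1+1/z)^e.
$$
Take $A=\mu_2(1+\mu_1r)$ and $A'=\mu_1(1+\mu_2r)$, and put $v=2+z+1/z$ and $q=1+\mu_2z+\mu_1/z$. We get
$$
T_{m,e}=\CT_{r,z}\,\big(\beta(1-4\beta+\beta v)+\beta q/r\big)^m(q+\beta vr)^e.
$$

Let $\xi,\zeta$ be formal variables and put $\ell=1+4\xi-\xi/\beta$. Summing the geometric series and taking the constant term first in $r$ and then in $z$, we obtain
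\begin{align*}
\sum_{m,e}\beta^{-2m}T_{m,e}\,\xi^m\zeta^e&=\CT_z\,\frac1{\ell(1-\zeta q)-\xi v}\\
&=\frac1\ell\Big((1-\zeta)^2-4\beta\zeta^2-\frac{4\xi}\ell\Big)^{-1/2}.
\end{align*}
Expand this in powers of $\beta\zeta^2+\xi/\ell$. The coefficient of $\beta^{-i}$ in $\ell^{-(j-i+1)}$ is $\binom ji\xi^i(1+4\xi)^{-j-1}$, so the constant term in $\beta$ equals
$$
\sum_j\binom{2j}j\frac{\xi^j}{(1+4\xi)^{j+1}(1-\zeta)^{2j+1}}\sum_i\binom ji^2\zeta^{2i}.
$$
The inner sum is $\CT_z((1-\zeta)^2+\zeta v)^j$. Summing over $j$ gives
$$
\frac{\CT_z\big((1-\zeta)^2-4\xi\zeta v\big)^{-1/2}}{\sqrt{1+4\xi}}
=\frac1{\sqrt{1+4\xi}}\sum_j\binom{2j}j^2\frac{\xi^j\zeta^j}{(1-\zeta)^{2j+1}}.
$$
The coefficient of $\xi^m\zeta^e$ in this series is \eqref{b}.
\end{proof}

\section{Appendix 2: A hypergeometric identity}\label{app2}

\begin{lemma}\label{whipple}
The component of $I_{m,e}$ in $H^0$ is $\binom nm^2b(m,e)$.
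\end{lemma}

\begin{proof}
Set $L=0$ and $\lambda_1=-\lambda_2=\epsilon$. The component is $(-1)^mn!^2/e!^4$ times the limit as $\epsilon\to0$ of
$$
\sum_{i=0}^m\frac{2i-m+2\epsilon}{2\epsilon}\cdot\frac{(1+2\epsilon)_{2i+e}\,(1-2\epsilon)_{2m-2i+e}}{(1+\epsilon)_i^4\,(1-\epsilon)_{m-i}^4}.
$$
Write $(1-\epsilon)_{m-i}=(-1)^i(1-\epsilon)_m/(\epsilon-m)_i$. Then replace one factor $(\epsilon-m)_i^2/(1+\epsilon)_i^2$ by $(2\epsilon-m)_i(-m)_i/(i!\,(1+2\epsilon)_i)$. This multiplies each term by $1+O(\epsilon^2)$, so it does not change the limit. The sum becomes
$$
\frac a{2\epsilon}\cdot\frac{(1+2\epsilon)_e(1-2\epsilon)_{2m+e}}{(1-\epsilon)_m^4}\cdot\Psi,
$$
where
$$
\Psi=\sum_{i=0}^m\frac{a+2i}a\cdot\frac{(a)_i(-m)_i}{i!\,(1+a+m)_i}\prod_{\nu=1}^4\frac{(a_\nu)_i}{(1+a-a_\nu)_i}
$$
and
$$
a=2\epsilon-m,\quad a_1=a_2=\epsilon-m,\quad a_3=\tfrac{e+1}2+\epsilon,\quad a_4=\tfrac{e+2}2+\epsilon.
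$$
Whipple's transformation \cite[Section 4.3]{Bai} states that
\begin{multline*}
\Psi=\frac{(1+a)_m(1+a-a_3-a_4)_m}{(1+a-a_3)_m(1+a-a_4)_m}\\
\times{}_4F_3\Big(\begin{matrix}1+a-a_1-a_2,\ a_3,\ a_4,\ -m\\ 1+a-a_1,\ 1+a-a_2,\ a_3+a_4-a-m\end{matrix};1\Big).
\end{multline*}
Letting $\epsilon\to0$, we find that the component is $\binom nm^2b'(m,e)$, where $b'(m,e)=\sum_{k=0}^md_k(m,e)$ and
$$
d_k(m,e)=\frac{(-4)^{m-k}(m+k)!\,(e+1)_{2k}\,(e+k+\frac32)_{m-k}}{m!\,(m-k)!\,k!^3}.
$$

It remains to show that $b'=b$. Both are polynomials in $e$ of degree $2m$ with leading coefficient $(2m)!/m!^4$. We claim that for $m\geq1$ both are annihilated by the operator
\begin{multline*}
\mathcal Rf=(e-m)f(m,e)-(e+m)f(m,e-1)\\
+(4e-4m+2)f(m-1,e)-(4e+4m-2)f(m-1,e-1).
\end{multline*}
For $b$ this follows from
$$
\sum_mb(m,e)\,\xi^m=\frac1{\sqrt{1+4\xi}}\sum_j\binom{2j}j^2\binom{e+j}{2j}\xi^j
$$
and the identity $(e-j)\binom{e+j}{2j}=(e+j)\binom{e+j-1}{2j}$.

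For $b'$, regard $e$ as an indeterminate, put $d_k(m,e)=0$ for $k>m$, and define
$$
g_k=\frac{4k^3(e+k+\frac12)}{(m+k)(e+2k)}\,d_k(m,e).
$$
Then $g_{k+1}=-(m-k)(e+2k+1)\,d_k(m,e)$, and
\begin{align*}
\frac{(n+\frac12)\,\mathcal Rd_k}{d_k}
&=\Big(n-\frac{m(m-k)}{m+k}\Big)\Big(e-m+\frac12-\frac{e(e+k+\frac12)}{e+2k}\Big)-m\\
&=\frac{g_{k+1}-g_k}{d_k}.
\end{align*}
The last equality holds because both sides are rational functions of $k$, bounded at infinity, with the same residues at $k=-m$ and $k=-e/2$ and the same value $-m(e+1)$ at $k=0$. Since $g_0=g_{m+1}=0$, the claim follows.

Now $b=b'$ for $m=0$. If they agree for $m-1$, then their difference $f$ for $m$ satisfies $(e-m)f(e)=(e+m)f(e-1)$. So $f$ is a constant multiple of $\binom{e+m}{2m}$. Its degree is less than $2m$, and hence $f=0$.
\end{proof}

\end{document}
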